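\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]

\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sha}{\mathbin{\widetilde{{\sqcup}\mkern-3mu{\sqcup}}}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of the double Ohno relation]{A short proof of the double Ohno relation for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 The double Ohno relation of Hirose, Murahara, Onozuka, and Sato is a duality for certain sums of multiple zeta values.
 We show by termwise integration that the generating function of these sums is the usual iterated integral with one elementary weight inserted.
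 The relation then follows from the substitution $t\mapsto 1-t$, without Ohno's relation, connected sums, or Gauss's summation theorem.
 We also shorten the proof of the second family of relations among Ohno sums due to the same authors.
\end{abstract}

\maketitle

\section{Introduction}
A non-empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers with $k_r\ge2$ is called an admissible index, and its multiple zeta value (MZV) is
\[
 \zeta(\bk):=\sum_{0<m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
We write $\{a\}^n$ for $n$ consecutive entries equal to $a$.
\begin{defn}[Dual index]
 An admissible index $\bk$ splits uniquely into blocks $(\{1\}^{a-1},b+1)$ with $a,b\ge1$.
 Its dual $\bk^\dagger$ is obtained by reversing the order of the blocks and exchanging $a$ and $b$ in each of them.
\end{defn}
In the sums below, $\be$, $\be_1$, and $\be_2$ run over tuples of non-negative integers of the appropriate length, $|\be|$ is the sum of the entries of $\be$, and $\oplus$ is entrywise addition.
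\begin{defn}[Ohno sum]
 The Ohno sum of an admissible index $\bk$ is the power series
 \[
  \cO(\bk):=\sum_{\be}\zeta(\bk\oplus\be)X^{|\be|}.
 \]
\end{defn}
\begin{thm}[Ohno's relation; Ohno \cite{Ohn99}] \label{ohno}
 Every admissible index $\bk$ satisfies $\cO(\bk)=\cO(\bk^\dagger)$.
\end{thm}
Hirose, Murahara, Onozuka, and Sato \cite{HMOS20} proved two further families of linear relations among Ohno sums.
Our main purpose is to give a simpler proof of the first one.
\begin{thm}[Double Ohno relation; {\cite[Theorem 1.4]{HMOS20}}] \label{main1}
 Let $\bk$ be a non-empty index of the form
 \begin{equation} \label{shape}
  (\{2\}^{n_0},1,\{2\}^{n_1},3,\dots,\{2\}^{n_{2d-2}},1,\{2\}^{n_{2d-1}},3,\{2\}^{n_{2d}})
 \end{equation}
 with $d,n_0,\dots,n_{2d}\ge0$.
 For all integers $p,q\ge0$,
 \[
  \sum_{|\be_1|=p}\,\sum_{|\be_2|=q}\zeta(\bk\oplus\be_1\oplus\be_2)
  =\sum_{|\be_1|=p}\,\sum_{|\be_2|=q}\zeta(\bk^\dagger\oplus\be_1\oplus\be_2).
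 \]
 In other words, $\sum_{|\be|=p}\cO(\bk\oplus\be)=\sum_{|\be|=p}\cO(\bk^\dagger\oplus\be)$ for all $p\ge0$.
\end{thm}

We know of two earlier proofs.
The original one deduces the theorem from Ohno's relation, through a commutation property of two automorphisms of a ring of non-commutative power series.
Hirose, Sato, and Seki \cite{HSS21} gave a direct proof by the connected sum method of Seki and Yamamoto \cite{SY19}.
It uses a connector made of seven shifted factorials, transport relations whose correction terms are shown to be finite and to cancel, and the ($q$-)Gauss summation theorem for the initial values.

The proof given here is the classical proof of the duality $\zeta(\bk)=\zeta(\bk^\dagger)$ (see Zagier \cite{Zag94}) with a weight added.
Group the variables of the iterated integral for $\zeta(\bk)$ into consecutive pairs $u<v$, and attach to each pair the factor
\begin{equation} \label{kernel}
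 K(u,v):=\Bigl(\frac{v}{u}\Bigr)^{\xi}\Bigl(\frac{1-u}{1-v}\Bigr)^{\eta}.
\end{equation}
Termwise integration shows that the result is the generating function, in $\xi$ and $\eta$, of the sums in Theorem \ref{main1}.
The substitution $t\mapsto1-t$ then finishes the proof.
Beyond calculus, we need only the binomial series and Euler's beta integral.
All terms are positive, so the convergence of the integral needs no separate treatment.

\begin{rem}
 Applying a change of variables to an integral for a generating function is an established way to prove the single Ohno relation; see Ohno \cite{Ohn99}, Igarashi \cite{Iga09} (following Ochiai), and Kamano and Onozuka \cite{KO20} (following Ulanskii).
 Hirose and Sato \cite{HS26} recently derived that relation from a symmetry of iterated beta integrals, whose differential forms resemble ours.
 The weight \eqref{kernel} was suggested by the non-commutative series $(1-xt_1-yt_2)^{-1}$ in the proof of \cite[Lemma 2.2]{HMOS20}, of which it is the analytic counterpart.
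 No result of these papers is used in our proof of Theorem \ref{main1}.
 The methods of \cite{HMOS20} and \cite{HSS21} also yield variants of the theorem (for $q$-MZVs, for finite MZVs, and with correction terms for general indices), which we do not treat.
\end{rem}

To state the second family, let $(s)\sha\bk$ be the formal sum of the $r+1$ indices obtained by inserting the entry $s$ into $\bk=(k_1,\dots,k_r)$.
Extend $\cO$ linearly, and for $s\ge2$ set
\[
 F(s;\bk):=\cO((s)\sha\bk)-\cO((s)\sha\bk^\dagger).
\]
\begin{thm}[{\cite[Theorem 1.6]{HMOS20}}] \label{main2}
 The identity $F(s;(t+1))=F(t;(s+1))$ holds for all integers $s,t\ge2$.
\end{thm}
\begin{rem}
 The proof in \cite{HMOS20}, like that of Murahara's generalization \cite{Mur21}, combines Ohno's relation, a recurrence in $(s,t)$, and a separate computation for $t=2$.
 We keep the first two ingredients, but start the recurrence at $t=1$.
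 There the required identity is just the derivative of Ohno's relation with respect to $X$, so the separate computation disappears.
\end{rem}

Theorem \ref{main1} is proved in Section 2 and Theorem \ref{main2} in Section 3.
The two sections are independent.

\section{Proof of the double Ohno relation}
\subsection{Notation}
Fix real numbers $0<\xi,\eta<1$.
By the geometric series, the generating function of the sums in Theorem \ref{main1} is
\begin{equation} \label{series}
 \cO(\bk;\xi,\eta)
 :=\sum_{\be_1,\be_2}\zeta(\bk\oplus\be_1\oplus\be_2)\,\xi^{|\be_1|}\eta^{|\be_2|}
 =\sum_{0<m_1<\cdots<m_r}\,\prod_{i=1}^r\frac{m_i^{2-k_i}}{(m_i-\xi)(m_i-\eta)}.
\end{equation}
It is at most $(1-\xi)^{-r}(1-\eta)^{-r}\zeta(\bk)$, and it is symmetric in $\xi$ and $\eta$.

For $\bk=(k_1,\dots,k_r)$ of the form \eqref{shape}, put $\varepsilon_0:=1$ and $\varepsilon_i:=\varepsilon_{i-1}+k_i-2$.
Explicitly,
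\begin{equation} \label{eps}
 (\varepsilon_0,\dots,\varepsilon_r)
 =(\{1\}^{n_0+1},\{0\}^{n_1+1},\dots,\{0\}^{n_{2d-1}+1},\{1\}^{n_{2d}+1}).
\end{equation}
Let $\omega_0(t):=1/t$ and $\omega_1(t):=1/(1-t)$, and let $K$ be as in \eqref{kernel}.
We shall prove the following formula, from which Theorem \ref{main1} can be read off.
\begin{thm} \label{integral}
 If $\bk$ is of the form \eqref{shape}, then
 \[
  \cO(\bk;\xi,\eta)
  =\int_{0<u_1<v_1<\cdots<u_r<v_r<1}\,
  \prod_{i=1}^r\omega_{\varepsilon_{i-1}}(u_i)\,K(u_i,v_i)\,\omega_{1-\varepsilon_i}(v_i)\,du_i\,dv_i.
 \]
\end{thm}

\subsection{Preliminary to the proof}
The usual iterated integral is evaluated by expanding in the powers $t^n$.
We expand instead in the positive functions
\[
 g_n(t):=\frac{(1-\eta)(2-\eta)\cdots(n-\eta)}{n!}\,t^n(1-t)^{-\eta}
 \qquad(n\ge0,\ 0<t<1),
\]
which satisfy
\begin{equation} \label{shift}
 n\,g_n(t)=(n-\eta)\,t\,g_{n-1}(t)\qquad(n\ge1).
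\end{equation}
The binomial series and the beta integral give, respectively,
\begin{equation} \label{ends}
 \omega_1(u)=\sum_{n>0}g_{n-1}(u)=\frac1u\sum_{n>0}\frac{n\,g_n(u)}{n-\eta},
 \qquad
 \int_0^1 m\,g_m(v)\,\frac{dv}{v}=1\quad(m\ge1).
\end{equation}
\begin{lem} \label{step}
 For $m\ge1$, $\varepsilon\in\{0,1\}$, and $0<u,v<1$, we have
 \begin{align}
  \int_0^v K(t,v)\,g_m(t)\,\frac{dt}{t}
  &=\frac{g_m(v)}{m-\xi}, \label{xi} \\
  \omega_\varepsilon(u)\int_0^u m^\varepsilon g_m(t)\,\omega_{1-\varepsilon}(t)\,dt
  &=\frac1u\sum_{n>m}\frac{n^\varepsilon g_n(u)}{n-\eta}. \label{eta}
 \end{align}
\end{lem}
\begin{proof}
 In \eqref{xi} the powers of $1-t$ cancel, and it remains to integrate $t^{m-\xi-1}$.

 From $g_n'/g_n=n/t+\eta/(1-t)$ and \eqref{shift}, we get
 \[
  \frac{g_n'}{n-\eta}=\frac{g_{n-1}-g_n}{1-t},
  \qquad
  \bigl((1-t)g_{n-1}\bigr)'=\frac{(n-1)g_{n-1}-n\,g_n}{t}.
 \]
 Integrate these identities over $(0,u)$ and sum over $n>m$.
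 The right-hand sides telescope, and the remainders tend to $0$ because $0\le g_n(t)\le t^n/(1-u)$ on $(0,u)$.
 Hence
 \[
  \sum_{n>m}\frac{g_n(u)}{n-\eta}=\int_0^u g_m(t)\,\frac{dt}{1-t},
  \qquad
  (1-u)\sum_{n>m}g_{n-1}(u)=\int_0^u m\,g_m(t)\,\frac{dt}{t}.
 \]
 The first formula is \eqref{eta} for $\varepsilon=0$, and by \eqref{shift} the second is \eqref{eta} for $\varepsilon=1$.
\end{proof}
Both cases of \eqref{eta} are instances of a classical expansion of the incomplete beta function; see \cite[\S8.17]{DLMF}.

\subsection{Proof of Theorem \ref{main1}}
\begin{proof}[Proof of Theorem \ref{integral}]
 Since everything is positive, we may integrate term by term in the order $u_1,v_1,\dots,u_r,v_r$.
 As $\varepsilon_0=\varepsilon_r=1$, the integral equals $\int_0^1J_r(v)\,dv/v$, where
 \begin{align*}
  J_1(v)&:=\int_0^v K(u,v)\,\omega_1(u)\,du,\\
  J_{j+1}(v)&:=\int_0^v K(u,v)\,\omega_{\varepsilon_j}(u)
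   \biggl(\int_0^u J_j(t)\,\omega_{1-\varepsilon_j}(t)\,dt\biggr)du.
 \end{align*}
 By \eqref{ends} and \eqref{xi},
 \[
  J_1=\sum_{n>0}\frac{n^{\varepsilon_0}g_n}{(n-\xi)(n-\eta)}.
 \]
 By \eqref{eta} and \eqref{xi}, the operation taking $J_j$ to $J_{j+1}$ acts as
 \[
  m^{\varepsilon_j}g_m\longmapsto\sum_{n>m}\frac{n^{\varepsilon_j}g_n}{(n-\xi)(n-\eta)}.
 \]
 Since $n^{\varepsilon_{j-1}}=n^{2-k_j}\,n^{\varepsilon_j}$, induction on $j$ gives
 \[
  J_j=\sum_{0<m_1<\cdots<m_j}
  \Biggl(\prod_{i=1}^j\frac{m_i^{2-k_i}}{(m_i-\xi)(m_i-\eta)}\Biggr)m_j^{\varepsilon_j}g_{m_j}.
 \]
 For $j=r$, the second formula in \eqref{ends} shows that $\int_0^1J_r(v)\,dv/v$ is the series \eqref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
 Duality fixes the blocks $(2)$ and $(1,3)$ and exchanges the blocks $(1,2)$ and $(3)$, so each segment $(1,\{2\}^n,3)$ is self-dual.
 Thus $\bk^\dagger$ is the index \eqref{shape} with $n_0,\dots,n_{2d}$ in reverse order, and its sequence \eqref{eps} is $(\varepsilon_r,\dots,\varepsilon_0)$.

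 In Theorem \ref{integral}, substitute $(u_i,v_i)\mapsto(1-v_{r+1-i},\,1-u_{r+1-i})$.
 This preserves the domain of integration.
 We have $\omega_\varepsilon(1-t)=\omega_{1-\varepsilon}(t)$, and $K(1-v,1-u)$ is $K(u,v)$ with $\xi$ and $\eta$ exchanged.
 The substitution therefore reverses $(\varepsilon_0,\dots,\varepsilon_r)$ and exchanges $\xi$ and $\eta$, whence
 \[
  \cO(\bk;\xi,\eta)=\cO(\bk^\dagger;\eta,\xi)=\cO(\bk^\dagger;\xi,\eta).
 \]
 Comparing the coefficients of $\xi^p\eta^q$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main2}}
We now regard $X$ as a real variable with $0<X<1$, and put $h_k(m):=m^{1-k}/(m-X)$.
As in \eqref{series},
\[
 \cO(\bk)=\sum_{0<m_1<\cdots<m_r}h_{k_1}(m_1)\cdots h_{k_r}(m_r).
\]
\begin{defn}
 For integers $s,t\ge1$, let
 \[
  G(s,t):=\sum_{0<m_1<\cdots<m_t}h_1(m_1)\cdots h_1(m_{t-1})\,h_2(m_t)\sum_{i=1}^t h_s(m_i).
 \]
\end{defn}
This series converges because $h_s(m)\le1/(1-X)$.
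Since $(t+1)^\dagger=(\{1\}^{t-1},2)$, Theorem \ref{ohno} gives
\begin{equation} \label{sum}
 \cO(t+1)=\cO(\{1\}^{t-1},2).
\end{equation}
Multiply \eqref{sum} by $\cO(s)=\sum_{n>0}h_s(n)$, and on the right separate the terms in which $n$ equals one of the $m_i$.
We obtain
\begin{equation} \label{product}
 \cO(s)\,\cO(t+1)=\cO\bigl((s)\sha(\{1\}^{t-1},2)\bigr)+G(s,t)\qquad(s\ge2,\ t\ge1).
\end{equation}
\begin{lem} \label{sym}
 We have $G(s,t)=G(t,s)$ for all $s,t\ge1$.
\end{lem}
\begin{proof}
 Since $\frac{d}{dX}h_k=h_kh_1$ and $h_{t+1}h_1=h_2h_t$, differentiating \eqref{sum} gives $G(t,1)=G(1,t)$.
 Termwise differentiation is allowed because every term is a power series in $X$ with non-negative coefficients.

 Now let $s,t\ge2$.
 From $h_k\cdot(h_{s-1}-Xh_s)=h_{k+s-1}$, we find
 \begin{align*}
  G(s-1,t)-XG(s,t)
  &=\sum_{i=0}^{t-2}\cO(\{1\}^{i},s,\{1\}^{t-2-i},2)+\cO(\{1\}^{t-1},s+1)\\
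  &=\cO\bigl((s)\sha(\{1\}^{t-2},2)\bigr)-\cO(\{1\}^{t-2},2,s)+\cO(\{1\}^{t-1},s+1).
 \end{align*}
 By \eqref{product} with $t-1$ in place of $t$, this becomes
 \begin{align*}
  &G(s-1,t)+G(s,t-1)-XG(s,t)\\
  &\qquad=\cO(s)\,\cO(t)-\cO(\{1\}^{t-2},2,s)+\cO(\{1\}^{t-1},s+1).
 \end{align*}
 Exchanging $s$ and $t$ replaces each of the last two indices by its dual, so the right-hand side is symmetric in $s$ and $t$ by Theorem \ref{ohno}.
 By induction on $s+t$, the sum $G(s-1,t)+G(s,t-1)$ is symmetric too.
 Hence so is $G(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
 Multiplying the single series for $\cO(s)$ and $\cO(t+1)$ gives
 \[
  \cO(s)\,\cO(t+1)=\cO\bigl((s)\sha(t+1)\bigr)+\sum_{m>0}h_s(m)\,h_{t+1}(m).
 \]
 Comparing this with \eqref{product}, we get
 \[
  F(s;(t+1))=G(s,t)-\sum_{m>0}\frac{1}{m^{s+t-1}(m-X)^2},
 \]
 which is symmetric in $s$ and $t$ by Lemma \ref{sym}.
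\end{proof}

\end{document}
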